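\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\SO}{{\mathscr O}}
\newcommand{\dd}{{\mathbf d}}
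\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Codimension two singularities for representations of arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an orbit of codimension two in the orbit closure of a representation
of a finite quiver. We prove that the normalization of a transversal slice
has only rational singularities. Conversely, in characteristic zero, every
rational surface singularity is such a slice, over every wild quiver.
\end{abstract}

\section{Introduction and the main results}

We work over an algebraically closed field $k$. Quivers are finite and may
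have oriented cycles, and representations are finite dimensional. For a quiver
$Q$ and a dimension vector $\dd$, the group $\GL(\dd)$ acts by base change on
the space of representations $\rep_Q(\dd)$, and $\CO_M$ stands for the orbit
of $M$. One says that $M$ degenerates to $N$ if $\CO_N\subseteq\ov{\CO}_M$.
With the notation $[X,Y]=\dim_k\Hom_Q(X,Y)$, the codimension of $\CO_N$ in
$\ov{\CO}_M$ is then
\begin{equation}\label{codim}
\codim(M,N)=[N,N]-[M,M].
\end{equation}
Two pointed varieties are smoothly equivalent if a third one has smooth
pointed morphisms to both \cite{Hes}. The class $\Sing(S,o)$ of $(S,o)$ is its
type of singularity, $\Reg$ is the type of a regular point, and
$\Sing(M,N)=\Sing(\ov{\CO}_M,N)$.

Zwara proved that $\Sing(M,N)=\Reg$ in codimension one for all quivers
\cite{Z1}, and in codimension two for Dynkin quivers \cite{Z2}. For the
Kronecker quiver, Bender and Bongartz \cite{BB} found two series in
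codimension two: the Kleinian singularities $\BA_r$ and the cones $\BC_r$ over
rational normal curves of degree $r\geq1$, where $\BC_1=\Reg$. The main
theorem of \cite{Zext} says that these are the only types in codimension two
for extended Dynkin quivers. For other quivers, \cite{Zrat} gives a condition
on $M$ and $N$ which forces the type $\BC_r$. Two dimensional orbit closures
in Grassmannians of submodules are studied in \cite{BCH}.

Our aim is to remove the hypothesis on the quiver. Recall that a point of a
normal surface $S$ is a rational singularity if $R^1\pi_*\SO_{\wt S}$ vanishes
there for a resolution $\pi:\wt S\to S$. Regular points are included. The
first theorem holds in any characteristic.

\begin{thm}\label{main1}
Let $Q$ be an arbitrary quiver, and let $M$ and $N$ be representations of $Q$
such that $M$ degenerates to $N$ and $\codim(M,N)=2$. Then $\Sing(M,N)$ is the
type of a point on a reduced surface whose normalization has only rational
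singularities.
\end{thm}

A connected quiver is wild if it is neither Dynkin nor extended Dynkin. For
each such quiver, rationality is the only restriction on normal singularities.

\begin{thm}\label{main2}
Assume that $k$ has characteristic zero. Let $Q$ be a wild quiver and $o$ a
point of a normal surface $S$. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\Sing(S,o)=\Sing(M,N)$ for a representation $M$ of $Q$ and a
degeneration $N$ of $M$ with $\codim(M,N)=2$;
\item[(2)] $(S,o)$ is a rational singularity.
\end{enumerate}
\end{thm}

For instance, all quotient surface singularities occur in codimension two,
among them $\mathbb D_r$, $\mathbb E_6$, $\mathbb E_7$ and $\mathbb E_8$,
whereas cones over smooth curves of positive genus never do.

Theorem~\ref{main1} also accounts for the short list in \cite{Zext}. The proof
given there reduces to the case where $N$ is decomposable and $M$, $N$ are
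disjoint, that is, without a common nonzero direct summand. At normal points
these two conditions already give the list, whatever the quiver.

\begin{cor}\label{main3}
In Theorem~\ref{main1}, assume in addition that $M$ and $N$ are disjoint, $N$
is decomposable and $\ov{\CO}_M$ is normal at $N$. Then $\Sing(M,N)$ is
$\BA_r$ or $\BC_r$ for some $r\geq1$.
\end{cor}

Non-normal singularities do occur in codimension two (Example~\ref{example}).
We do not classify them beyond Theorem~\ref{main1}, and we do not prove the
implication (2)$\Rightarrow$(1) in positive characteristic.

Both theorems are proved by studying the diagonal of $S\times S$, where $S$ is
the surface in question. In Section~\ref{slices} the homomorphism spaces
between points of a slice give a relation for the diagonal in $K$-theory, and
this relation forces two-forms to extend to a resolution. The argument is a
local variant of the method of Mumford \cite{Mum} and Bloch and Srinivas
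\cite{BS}. In Section~\ref{diagonal} we show that the diagonal of a rational
singularity has a short free resolution outside a product of two curves.
Section~\ref{kronecker} turns this resolution into a family of
representations, and Section~\ref{proofs} completes the proofs.

In a tensor product of two commutative $k$-algebras we write $a_s=a\otimes1$
and $a_t=1\otimes a$. The $K$-groups of a scheme are those of its perfect
complexes \cite{TT}.

\section{Transversal slices and two-forms}\label{slices}

Let $M$ degenerate to $N$ in $\rep_Q(\dd)$. Put $G=\GL(\dd)$ and let
$\mathfrak g$ be the product of matrix algebras with unit group $G$. Then
$\Hom_Q(X,Y)$ is the kernel of
$$
d_{X,Y}:\mathfrak g\to\rep_Q(\dd),\qquad f\mapsto fX-Yf.
$$
Choose a complement $\mathfrak h$ of the kernel and a complement $C$ of the
image of $d_{N,N}$, and put $G'=G\cap(1+\mathfrak h)$. The action map
\begin{equation}\label{etale}
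G'\times(N+C)\to\rep_Q(\dd)
\end{equation}
is \'etale at $(1,N)$. The preimage of $\ov{\CO}_M$ is $G'\times\Sigma$, where
$\Sigma=(N+C)\cap\ov{\CO}_M$ is the usual transversal slice. Hence
$\Sing(M,N)=\Sing(\Sigma,N)$. Near $N$, the scheme $\Sigma$ is reduced of pure
dimension $\codim(M,N)$, and $\Sigma\cap\CO_M$ is dense in it.

\begin{prop}\label{rational}
If $\codim(M,N)=2$, then each point $o$ lying over $N$ in the normalization of
$\Sigma$ is a rational singularity.
\end{prop}

Let $S$ be a small irreducible affine neighbourhood of $o$, let $(R,\mm)$ be
the local ring of $o$, and let $M_s$ be the image in $\Sigma$ of $s\in S$. We
fix a nonzero function $x$ on $S$, vanishing at $o$, such that the open set
$S_x=\{x\neq0\}$ is smooth, $S\times_\Sigma S_x$ is the diagonal, and
$M_s=g(s)\star M$ for a morphism $g:S_x\to G$. The last condition can be met
by the Noether--Deuring theorem.

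Let $E$ be a curve over $o$ on a resolution $\wt S$, and let $V\supset R$ be
its valuation ring, with uniformizer $\varpi$. Let $A$ be the local ring of
$S\times\wt S$ at the generic point of $\{o\}\times E$. It is a localization
of $R\otimes V$, and it is a normal Cohen--Macaulay domain of dimension three.
We regard $R$ and $V$ as subrings of $A$ through the two factors. The
punctured spectrum $Y$ of $A$ has two distinguished closed points
$$
\gamma=\mm A\qquad\text{and}\qquad\delta=\ker(A\to V),
$$
where the map is multiplication. The scheme $Y$ is regular outside $\gamma$.
Let $\Theta\subseteq K_0(Y)$ be generated by the classes of the residue fields
$k(y)$ of the closed points $y\neq\gamma$ with $x_s\in y$.

A coherent sheaf on $Y$ whose support misses $\gamma$ has a class in $K_0(Y)$.
If the sheaf is killed by a power of $x_s$, it has finite length, because all
components of the divisor $x_s=0$ contain $\gamma$. Its class then lies in
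$\Theta$. Thus, for sheaves with support missing $\gamma$, the class modulo
$\Theta$ depends only on the restriction to $\Spec A[1/x_s]$, and it is
additive on exact sequences of these restrictions.

\begin{lem}\label{relation}
The class $[k(\delta)]$ belongs to $\Theta$.
\end{lem}

\begin{proof}
Put $e=[M,M]$. Let $\CH$ be the cokernel of the transpose of $d_{M_s,M_t}$, a
coherent sheaf on $S\times S$. Extend the identity $f_0$ to a basis
$f_0,\dots,f_{e+1}$ of $\End_Q(N)$, and let
$\ell_0,\dots,\ell_{e+1}\in\mathfrak g^*$ be the dual basis, extended by zero
on $\mathfrak h$. The $\ell_i$ generate $\CH$ at $(o,o)$. There the cyclic
module $\CH/(\ell_1,\dots,\ell_{e+1})$ is the structure sheaf of the largest
closed subscheme over which $fM_s=M_tf$ has a solution $f$ with values in
$1+\mathfrak h$. Such an $f$ equals $1$ at the closed point. As \eqref{etale}
is \'etale, it follows that $f=1$ and $M_s=M_t$. So the subscheme is
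$S\times_\Sigma S$, which agrees with the diagonal on $S\times S_x$ and on
$S_x\times S$.

Composition with $g(t)^{-1}$ identifies $\CH$ on $S\times S_x$ with a
pull-back from the first factor. Composition with $g(s)$ identifies it on
$S_x\times S$ with a pull-back from the second factor. Together they
trivialize $\CH$ on $S_x\times S_x$, with fibre $\End_Q(M)^*\simeq k^e$. Let
$H$ be the pull-back of $\CH$ to $A$, modulo torsion. In this trivialization,
and after multiplying $H$ by a power of $\varpi$, we have
$$
H\subseteq P\otimes_RA,\quad H[1/\varpi]=P\otimes_RA[1/\varpi],\quad
H[1/x_s]=L\otimes_VA[1/x_s].
$$
Here $P$ is a finitely generated torsion-free $R$-module with
$P[1/x]=R[1/x]^e$, and $L\subseteq V^e$ is a submodule of finite colength, say
$n$.

The sections $\ell_1,\dots,\ell_{e+1}$ define a map
$\Phi:A^{e+1}\to P\otimes_RA$. By the first paragraph,
$(\coker\Phi)[1/\varpi]=k(\delta)$, so $\Phi$ is surjective at $\gamma$.
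Likewise $(\coker\Phi)[1/x_s]$ is filtered by $k(\delta)$ and $n$ copies of
$(A/\varpi)[1/x_s]$. Since $[A/\varpi]=0$, we get
$$
[\coker\Phi]\equiv[k(\delta)]\pmod\Theta.
$$

Surjectivity at $\gamma$ gives $\dim_kP/\mm P\leq e+1$, so there is a
surjection $\Phi_0:R^{e+1}\to P$. Write $\Phi=(\Phi_0\otimes A)\theta$ for an
endomorphism $\theta$ of $A^{e+1}$. We may assume that $\theta$ is invertible
at $\gamma$. Indeed, over $k(\gamma)$ the maps $\Phi$ and $\Phi_0$ are
surjections between the same spaces, so the invertible solutions $\theta$ form
a nonempty open subset of the affine space of all solutions. By adding to
$\theta$ maps $R^{e+1}\to\ker\Phi_0$ we reach a dense subset of this space.

The map $\Phi_0$ induces an exact sequence of modules with supports missing
$\gamma$,
$$
0\to T\to\coker\theta\to\coker\Phi\to0,\qquad
T=(\ker\Phi_0\otimes_RA)/\theta(\ker\Phi).
$$
The module $(\ker\Phi_0)[1/x]$ is stably free of rank one, hence free, and
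$\ker\Phi$ is reflexive of rank one. Therefore $T[1/x_s]$ is the quotient of
$A[1/x_s]$ by a divisorial ideal. Comparing lengths at the primes of height
one, we see that this ideal is generated by $f=\varpi^{-n}\det\theta\in A$,
which is a unit at $\gamma$. So $[T]\equiv[A/f]=0$ modulo $\Theta$. As
$[\coker\theta]=0$ too, the lemma follows.
\end{proof}

\begin{lem}\label{forms}
Each two-form $\omega$ in the canonical module $\omega_R$ is regular along $E$.
\end{lem}

\begin{proof}
Let $\partial_1,\partial_2$ be a basis of the $k$-derivations of $V$, and
$\eta$ the dual generator of $\Omega^2_{V/k}$. Extend the $\partial_i$ to
$R$-linear derivations of $A$. For a perfect complex $F$ on $Y$, let
$\kappa_i\in\Ext^1(F,F)$ be the contraction of the Atiyah class with
$\partial_i$. For a complex of free modules it is obtained by applying
$\partial_i$ to the differential. The Atiyah class and the trace are
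compatible with filtrations \cite[Ch.~IV, V]{Ill}, so we have a homomorphism
$$
\rho:K_0(Y)\to H^2(Y,\SO_Y),\qquad
[F]\mapsto\operatorname{tr}(\kappa_1\kappa_2).
$$
If $a,b$ are regular parameters at a closed point $y\neq\gamma$, the Koszul
complex shows that $\rho[k(y)]$ is, up to sign, the image of the generalized
fraction
\begin{equation}\label{fraction}
\begin{bmatrix}
\partial_1a\,\partial_2b-\partial_2a\,\partial_1b\\ a,\ b
\end{bmatrix}\in H^2_y(Y,\SO_Y).
\end{equation}
If $x_s\in y$, then $y\cap R$ has height one. Since $A$ is essentially smooth
over $R$, we can take $a\in R$, and \eqref{fraction} vanishes. Hence
$\rho(\Theta)=0$, and $\rho[k(\delta)]=0$ by Lemma~\ref{relation}.

The module $\omega_A=\omega_R\otimes_RA$ is a canonical module of $A$. Duality
for the section of $S\times\Spec V\to\Spec V$ defined by $\delta$ gives
$\Ext^2_A(A/\delta,\omega_A)=V$ (see \cite{Har}). After inverting $\varpi$,
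this identifies the socle of $H^2_\delta(Y,\omega_A)$ with $k(S)$. If
$u,v\in R$ form a separating transcendence basis of $k(S)$, the fraction with
numerator $du_s\wedge dv_s$ and denominators $u_s-u_t$, $v_s-v_t$ corresponds
to $\pm1$. Using these parameters in \eqref{fraction} and multiplying by
$\omega$, we obtain the element $\pm\omega/\eta$ of $k(S)$. We have shown that
its image in $H^2(Y,\omega_A)$ is zero.

Now $H^2(Y,\omega_A)$ is the last term of the Cousin complex of $\omega_A$,
and this complex is an injective resolution. Applying $\Hom_A(A/\delta,-)$ to
it, we find that the kernel of $k(S)\to H^2(Y,\omega_A)$ is
$\Ext^2_A(A/\delta,\omega_A)=V$. Thus $\omega/\eta\in V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rational}]
The curve $E$ was arbitrary, so Lemma~\ref{forms} gives
$\omega_R=(\pi_*\omega_{\wt S})_o$. For a normal surface, in any
characteristic, the quotient of these two modules is dual to
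$(R^1\pi_*\SO_{\wt S})_o$ \cite[\S2]{Lip}.
\end{proof}

\section{The diagonal of a rational singularity}\label{diagonal}

In this section $k$ has characteristic zero and $(S,o)$ is a rational surface
singularity with local ring $(R,\mm)$. Let $D$ be the local ring of
$S\times S$ at $(o,o)$ and $I$ the ideal of the diagonal $\Delta$, so that
$D/I=R$. For $e\geq1$ we denote by $\sigma:D^e\to R$ the sum of the
coordinates modulo $I$.

\begin{prop}\label{resolution}
After replacing $S$ by an \'etale neighbourhood of $o$, there are a nonzero
$x\in\mm$, positive integers $c,e$ and a submodule $J\subseteq D^e$ such that
\begin{equation}\label{sandwich}
(x_s,x_t)^c\ker\sigma\subseteq J\subseteq\ker\sigma
\end{equation}
and $J$ has a resolution $0\to D\to D^{e+1}\to J\to0$.
\end{prop}

If $R$ is regular we take $e=1$ and $J=I$. Otherwise let $\wt S\to\Spec R$ be
the minimal resolution, with exceptional curves $E_1,\dots,E_n$. Passing to an
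\'etale neighbourhood, we obtain line bundles $\CL_i$ on $\wt S$ with
$\CL_i\cdot E_j=\delta_{ij}$. Let $\CT_0=\SO_{\wt S}$, and let $\CT_i$ be the
extension of $\CL_i$ by a trivial bundle given by a minimal set of generators
of $H^1(\wt S,\CL_i^{-1})$. By Van den Bergh \cite[\S3]{VdB},
$\CT=\bigoplus_{i=0}^n\CT_i$ is a tilting bundle, and its endomorphism ring
$\Gamma$ is a finite $R$-algebra whose quotient by the radical is $k^{n+1}$.
(These assertions can be checked after completing $R$.) Let
$\varepsilon_0,\dots,\varepsilon_n$ be the idempotents of the summands. Then
$\varepsilon_0\Gamma\varepsilon_0=R$, and
$\ov\Gamma=\Gamma/\Gamma\varepsilon_0\Gamma$ is finite dimensional.

\begin{lem}\label{units}
For any field $k'\supseteq k$, the unit group of $\ov\Gamma\otimes k'$ is
generated by commutators and the elements $1+(a-1)\varepsilon_i$, where
$0\neq a\in k'$ and $1\leq i\leq n$.
\end{lem}

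\begin{proof}
By derived invariance of Hochschild homology \cite{Kel} and the
Hochschild--Kostant--Rosenberg theorem,
$$
\Gamma/[\Gamma,\Gamma]\simeq HH_0(\wt S)\simeq R\oplus H^1(\wt S,\Omega^1).
$$
Dividing by the image of $HH_0(R)=\varepsilon_0\Gamma\varepsilon_0$ gives
$\ov\Gamma/[\ov\Gamma,\ov\Gamma]\simeq H^1(\wt S,\Omega^1)$. For a rational
surface singularity one has $H^1(\wt S,\Omega^1(\log\sum E_i))=0$, by
\cite[Thm.~B]{MOP} and the Lefschetz principle. The residue sequence then
gives $\dim H^1(\wt S,\Omega^1)\leq n$. Hence $[\ov\Gamma,\ov\Gamma]$ is the
whole radical of $\ov\Gamma$.

Let $\mathfrak r$ be the radical of $\ov\Gamma\otimes k'$. The unit group is
the semidirect product of $(k'^*)^n$ and $1+\mathfrak r$. By the
Campbell--Hausdorff formula, the abelianization of $1+\mathfrak r$ is
$\mathfrak r/[\mathfrak r,\mathfrak r]$. We have just shown that this is
spanned by the spaces $\varepsilon_i\mathfrak r\varepsilon_j$ with $i\neq j$,
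and these consist of commutators with elements of $(k'^*)^n$.
\end{proof}

Put $W=\Spec D$ and $U_x=W\setminus\{x_s=x_t=0\}$ for $0\neq x\in\mm$. The
scheme $\Delta\cap U_x=\Spec R[1/x]$ lies in the regular locus of $W$, so
$\SO_\Delta$ is perfect on $U_x$. The comparison with a resolution in the next
proof is in the spirit of Krishna and Srinivas \cite{KS}.

\begin{lem}\label{vanishing}
There is an $x$ such that $[\SO_\Delta]=0$ in $K_0(U_x)$.
\end{lem}

\begin{proof}
A tilde denotes base change to $\wt S\times\wt S$, and direct limits are taken
over the elements $x$, ordered by divisibility. Let $\CC_i$ be the cokernel of
a nonzero section of $\CL_i$, so that
$[\CC_i]=[\CT_i]-\operatorname{rk}\CT_i$. We only consider those $x$ which
vanish on the supports of all $\CC_i$.

The bundle $\CT\boxtimes\CT$ is tilting on $\wt W$. Its endomorphism ring is
semiperfect, with primitive idempotents $\varepsilon_i\otimes\varepsilon_j$.
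Therefore $K_0(\wt W)$ is generated by the classes of $\SO$,
$\CC_i\boxtimes\SO$, $\SO\boxtimes\CC_j$ and $\CC_i\boxtimes\CC_j$. The
diagonal of $\wt W$ has rank zero and trivial determinant, so its class is a
combination of the $[\CC_i\boxtimes\CC_j]$. It thus vanishes on $\wt U_x$. It
remains to prove that $\varinjlim K_0(U_x)\to\varinjlim K_0(\wt U_x)$ is
injective.

The map $\wt U_x\to U_x$ is an isomorphism outside two disjoint closed
subsets, cut out by $\{o\}\times S$ and $S\times\{o\}$. In the limit these
shrink to their generic points. The cofibre of $K(U)\to K(\wt U)$, as a
functor of open subsets $U\subseteq W$, has the Mayer--Vietoris property
\cite[Thm.~8.1]{TT}. Hence its limit over the $U_x$ is the sum of its stalks
at these two points $\zeta$. Put $\Gamma_\zeta=\Gamma\otimes_RD_\zeta$, using
the factor in which $\zeta$ lies over $o$. By tilting, and since
$K_0(D_\zeta)=\mathbb Z$ injects into $K_0(\Gamma_\zeta)$, we get an exact
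sequence
$$
\varinjlim K_1(\wt U_x)\to\bigoplus_\zeta
\frac{K_1(\Gamma_\zeta)}{\operatorname{im}K_1(D_\zeta)}
\to\varinjlim K_0(U_x)\to\varinjlim K_0(\wt U_x).
$$
We show that the first map is onto. By symmetry we may consider the generic
point $\zeta$ of $\{o\}\times S$.

The ring $\Gamma_\zeta$ is semilocal. So its units generate
$K_1(\Gamma_\zeta)$ and map onto the units of
$\Gamma_\zeta/\Gamma_\zeta\varepsilon_0\Gamma_\zeta=\ov\Gamma\otimes k(S)$. A
unit with trivial image has the form $1+\sum a_jb_j$ with
$a_j\in\Gamma_\zeta\varepsilon_0$ and $b_j\in\varepsilon_0\Gamma_\zeta$. It
has the same class in $K_1$ as the matrix $(\delta_{jl}+b_ja_l)$ over
$D_\zeta$. By Lemma~\ref{units}, the summand at $\zeta$ is therefore generated
by the products $[\CT_i]\cdot a_t$, or equally by the products
$[\CC_i]\cdot a_t$, with $a\in k(S)^*$.

Choose $x$ such that $a$ is a unit of $R[1/x]$. Then
$[\CC_i\boxtimes\SO]\cdot a_t$ is an element of $K_1$ of the open set
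$\{x_t\neq0\}$ of $\wt W$, with supports in $\{x_s=0\}$. This support is
closed in $\wt U_x$. By excision the element extends to $\wt U_x$, and the
extension vanishes on $\{x_s\neq0\}$. It maps to the given generator at
$\zeta$ and to zero in the other summand.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{resolution}]
Take $x$ as in Lemma~\ref{vanishing}, and put $U=U_x$ and $Z=W\setminus U$. A
perfect complex on $U$ extends to $W$ as soon as its class in $K_0$ does
\cite[Prop.~5.2.2]{TT}. So there is a bounded complex $P$ of finitely
generated free $D$-modules with $P|_U\simeq\SO_\Delta$. We improve it in three
steps. The first uses Koszul complexes as in \cite{RS}.

\emph{Step 1: we may assume that $P$ lies in degrees $-2,-1,0$.}
Since
$$
H^j_Z(P)=\varinjlim_l\Ext^j_D(D/(x_s^l,x_t^l),P),
$$
a class in $H^j_Z(P)$ is given by a morphism to $P$ from a shifted Koszul
complex on $x_s^l,x_t^l$. Passing to the cone kills the class, does not change
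$P|_U$, and adds free modules in degrees $j-3$, $j-2$, $j-1$. As
$\Delta\cap U$ is affine, $H^j(U,P)=0$ for $j>0$, so $H^j_Z(P)\to H^j(P)$ is
onto. If the top degree $j$ of $P$ is positive, we can thus kill $H^j(P)$ and
split off the top term. Repeating this, we remove all terms of positive degree
and create none below degree $-2$.

The procedure applies also to $\Hom_D(P,D)[2]$, whose restriction to $U$ is a
line bundle on $\Delta\cap U$. We apply it to this complex first, dualize
back, and apply it again.

\emph{Step 2: we may assume that the first row of the matrix $P^{-1}\to P^0$
has entries in $I$.}
Rescale the isomorphism $P|_U\simeq\SO_\Delta$ so that the image of $H^0(P)$
in $H^0(U,P)=R[1/x]$ lies in $R$. Kill the image of $1$ in $H^1_Z(P)$ as in
Step~1. The complex still lies in degrees $-2,-1,0$, and the image of $H^0(P)$
is now exactly $R$. In a suitable basis, the surjection $P^0\to R$ is the
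first coordinate modulo $I$.

\emph{Step 3: reduction of $P^{-2}$ to rank one.}
Write the dual of $P$ as $F_2\to F_1\xrightarrow{d}F_0$. On $U$ it resolves a
line bundle on $\Delta\cap U$. Replacing $x$ by a multiple, we find a basis
$f_1,\dots,f_r$ of $F_0$ such that $f_1$ generates this line bundle. Let $f_i$
map to $\xi_if_1$, with $\xi_i\in R[1/x]$. For large $l$ put
$$
g_i=(x_s^l-x_t^l)f_i+x_t^l\bigl(f_{i+1}-(\xi_{i+1})_tf_1\bigr),
\qquad 1\leq i<r.
$$
The kernel of $F_0\to R[1/x]f_1$ is carried into $dF_1$ by a power of the
ideal $(x_s,x_t)$. So for large $l$ the $g_i$ have preimages in $F_1$. They
are linearly independent at each point of $U$: where $x_t=0$ they equal
$x_s^lf_i$, and where $x_t\neq0$ they form a basis together with $f_1$. Using
the preimages we obtain a complex
$$
F_2\oplus D^{r-1}\to F_1\to{\textstyle\bigwedge^r}F_0\simeq D,
$$
whose last map is $v\mapsto dv\wedge g_1\wedge\dots\wedge g_{r-1}$. On $U$,
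exterior multiplication by the $g_i$ identifies $F_0/(g_1,\dots,g_{r-1})$ with
$\bigwedge^rF_0$. So the new complex is quasi-isomorphic to the old one there.

Its dual has the form $0\to D\to D^{e+1}\to D^e$. This is exact outside a
subset of codimension two, hence exact, as $D$ is Cohen--Macaulay. Let $J$ be
the image of the last map. The row found in Step~2 is still the first row, so
$J\subseteq I\oplus D^{e-1}$. On $U$ the sheaf $D^e/J$ is a line bundle on the
diagonal, so the inclusion is an equality there. A change of basis turns
$I\oplus D^{e-1}$ into $\ker\sigma$, and \eqref{sandwich} holds for large $c$.
\end{proof}

\section{Representations of generalized Kronecker quivers}\label{kronecker}

A generalized Kronecker quiver has two vertices, and all its arrows go from
the first to the second. The following result holds in any characteristic.

\begin{prop}\label{realization}
Let $o$ be a point of a normal surface $S$ for which $x$, $c$, $e$ and $J$ as
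in Proposition~\ref{resolution} exist. Then there is a representation $M$ of a
generalized Kronecker quiver with a degeneration $N$ such that
$\codim(M,N)=2$ and $\Sing(M,N)=\Sing(S,o)$.
\end{prop}

We first extend $J$ to a flat family of sheaves on $\BP^2$ and pass to their
sections in two degrees, as \'Alvarez-C\'onsul and King do in \cite{ACK}. We
then add arrows which cut down the endomorphisms. These arrows were suggested
by the algebras that Burt and Butler attach to a bocs \cite{BuBu}.

Let $S=\Spec B$ be affine and irreducible, with $x\in B$. A subscript $R$
denotes base change from $k$ to $R$. Thus $D$ is a localization of
$B_R=B\otimes R$, and \emph{scalars from $R$ act through the second factor}.
We keep the names $\sigma$ and $J$ for the map $B_R^e\to R$ and for the
preimage of $J$ in $B_R^e$. Then \eqref{sandwich} remains true. The module
$B_R^e/J$ embeds into its localization at $(o,o)$, which is Cohen--Macaulay of
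codimension two. So its associated primes have height two. Shrinking $S$, we
may assume that it has projective dimension at most two at all points of
$S\times\{o\}$.

By Noether normalization, $B$ is finite over a polynomial ring $k[w,y]$ with
$w\in x^cB$. As $B$ is Cohen--Macaulay, it is the module of sections over
$\BA^2=\Spec k[w,y]$ of a vector bundle $\CB$ on $\BP^2$. Let $H$ be the line
at infinity. The inclusion $k[w,y]\subset R$ defines a section of $\BP^2_R$
over $R$ which misses $H$. For any vector bundle $\CE=\CB^e\oplus\CB'$ on
$\BP^2$, we view $\sigma$ as a map from $\CE_R$ onto the structure sheaf of
this section, vanishing on $\CB'_R$. We write $B'=\CB'(\BA^2)$.

\begin{lem}\label{flat}
There are a vector bundle $\CE=\CB^e\oplus\CB'$ on $\BP^2$ and an $R$-flat
coherent subsheaf $\CJ\subseteq\CE_R$ such that
$x_t^{2c}\ker\sigma\subseteq\CJ\subseteq\ker\sigma$ and
$\CJ(\BA^2_R)=J\oplus J'$ for some $J'\subseteq B'_R$.
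\end{lem}

\begin{proof}
The module $T=\ker(\sigma:B_R^e\to R)/J$ is killed by $w$ and by $x_t^c$, and
it is finitely generated over $R[y]$. We claim that it has projective
dimension at most one over $R[y]$. At primes not lying over $\mm$, this ring
is regular of dimension at most two, and the claim holds because the
associated primes of $T$ have height one. At maximal ideals over $\mm$, the
sequence $0\to T\to B_R^e/J\to R\to0$ shows that $T$ has depth at least two
and finite flat dimension over $R$. Hence it has finite projective dimension
over $R[y]$, and the Auslander--Buchsbaum formula gives the claim.

Write $T=P_0/P_1$ with $P_0$ free and $P_1$ projective, and choose a finitely
generated free module $P=P_1\oplus P_2$. Let $\alpha:P\to P_0$ be the
projection onto $P_1$, and set
$$
T^+=\coker\left(\begin{pmatrix}x_t^c&\alpha\\0&x_t^c\end{pmatrix}:
P_0\oplus P\to P_0\oplus P\right).
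$$
The projection $T^+\to T$ has a section, induced by $p\mapsto(p,x_t^cp)$ with
$x_t^cp\in P_1$. So $T^+=T\oplus T'$ for some $T'$. Homogenizing $\alpha$, we
extend $T^+$ to a sheaf $\CT$ on the line $\{w=0\}\subset\BP^2_R$ which is an
extension of two vector bundles on $\BP^1_{R/x^c}$. In particular $\CT$ has
flat dimension at most one over $R$, it is killed by $x_t^{2c}$, and it embeds
into the direct image $\iota_*T^+$ under $\iota:\BA^2_R\to\BP^2_R$.

Choose a surjection $R[w,y]^r\to T'$. Let $\CW$ be the kernel of $\sigma$ on
$(\CB^e\oplus\SO^r)_R$, and $\CI$ the image of $\CW$ in $\iota_*T^+$. The
sheaf $\CW$ is $R$-flat, and locally free near $H$. After twisting $\CT$ by a
negative multiple of $H$ we have $\CT\subseteq\CI$. For large $l$ the
surjection $\CW\to\CI/\CT$ factors through
$$
\CW'=\CW/\bigl(x_t^{2c}\CW+\CW(-lH)\bigr).
$$
The fibre product $\CI'$ of $\CI$ and $\CW'$ over $\CI/\CT$ is killed by
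$x_t^{2c}$. It is an extension of $\CW'$ by $\CT$, so it has flat dimension at
most one over $R$. The kernel of $\CI'\to\CI$ is supported on $H$; write it as
a quotient of $\SO(-l')^{r'}_R$. We get a surjection
$$
\CW\oplus\SO(-l')^{r'}_R\to\CI'.
$$
Its kernel $\CJ$ has the required properties, with
$\CB'=\SO^r\oplus\SO(-l')^{r'}$.
\end{proof}

We now construct the representations. Replace $c$ by $2c$ and put
$$
m=2c+1,\qquad\CF=\CJ+x_t^m\CE_R,\qquad\chi=x^{-m}\sigma.
$$
Then $\chi$ identifies $\CF/\CJ$ with $R$, so $\CF$ is flat over $R$. Let
$u_1,\dots,u_e$ be the standard basis of $B^e$ and $v_0=x_t^mu_1$. We have
$\chi(v_0)=1$ and
$$
X:=\CF(\BA^2_R)=X_1\oplus J',\qquad X_1=J+x_t^mB_R^e=J\oplus Rv_0.
$$
A bar will denote $-\otimes_Rk$. For $b\in B$ we have $(b_s-b_t)v_0\in x_tJ$.
Hence, as $B$-modules,
\begin{equation}\label{fibre}
\ov X_1=k\ov v_0\oplus\ov J,\qquad \ov J_o\simeq R^{e+1}/Rp,
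\end{equation}
where $k\ov v_0$ is the residue field of $o$ and $\chi$ is the projection onto
it. The vector $p$ is nonzero because $J$ is $R$-flat.

Consider the spaces and lattices
$$
V_l=H^0(\CE(lH))\subset B^e\oplus B',\qquad
L_l=H^0(\CF(lH))\subseteq V_l\otimes R.
$$
We have $L_l[1/x]=V_l\otimes R[1/x]$ and $X=\bigcup L_l$. Let
$\Pi_d\subset k[w,y]$ be the space of polynomials of degree at most $d$. Fix
$i$ so large that $V_i$ contains all $u_h$, that $\dim V_i\geq2$, and that
$L_l$ is free and equal to $\Pi_{l-i}L_i$ for all $l\geq i$. The graded module
$\bigoplus_{l\geq i}L_l$ is finitely presented. So for sufficiently large $j$,
\begin{equation}\label{presentation}
L_l=(\Pi_{l-i}\otimes L_i)\big/\,\Pi_{l-j}\cdot
\ker(\Pi_{j-i}\otimes L_i\to L_j)\qquad\text{for all }l\geq j.
\end{equation}
This description commutes with base change, since $L_j$ is free. We decompose
$\CE$ into $e$ summands: the first is $\CB u_1\oplus\CB'$, and the $h$-th is
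$\CB u_h$ for $h>1$. Each $V_l$ is decomposed accordingly.

Complete $\chi$ to a basis of $\Hom_R(L_i,R)$ by functionals $\lambda$ with
$\lambda(v_0)=0$. For $v\in V_i$ we have $x_t^c(v-\sigma(v)_tu_1)\in L_i$, so
$x^c\lambda(v)\in R$. After multiplying $\lambda$ by a unit,
$x^c\lambda(V_i)\subseteq B$. We can therefore define a $k$-linear map
$a_\lambda:V_i\to x^{m-c}B^e$ by
$$
a_\lambda(v)=\bigl(x^m\lambda(v)\bigr)u_h
\qquad\text{for $v$ in the $h$-th summand of $V_i$.}
$$
Its $R$-linear extension satisfies
\begin{equation}\label{coefficient}
\chi a_\lambda=\lambda\qquad\text{and}\qquad a_\lambda(L_i)\subseteq X_1.
\end{equation}
The equality is clear. For the inclusion, let $v\in L_i$ and write
$a_\lambda(v)=x_s^{m-c}u$, so that $\sigma(u)=x^c\lambda(v)$. By
\eqref{sandwich},
$$
a_\lambda(v)-\lambda(v)_tv_0
=x_s^{m-c}\bigl(u-\lambda(v)_tx_s^cu_1\bigr)+\lambda(v)_t(x_s^m-x_t^m)u_1\in J.
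$$

Let $q$ be the projection of $B^e\oplus B'$ onto $B^e$. Fix $j$ so large that
\eqref{presentation} holds and the following maps send $V_i$ into $V_j$ and
$L_i$ into $L_j$:
\begin{enumerate}
\item[(a)] the multiplications by the monomials in $\Pi_{j-i}$;
\item[(b)] the maps $bq$, for $b$ in a finite set of generators of the algebra
$B$ containing $1$;
\item[(c)] the maps $a_\lambda$.
\end{enumerate}
With these maps as arrows, $M=(V_i,V_j)$ is a representation of a generalized
Kronecker quiver, and $(L_i,L_j)$ is a representation over $R$. After choosing
bases, the latter gives a morphism $t\mapsto M_t$ from a neighbourhood $S'$ of
$o$ to the representation space. We have $M_t\simeq M$ for general $t$. Hence
$M$ degenerates to $N=M_o=(\ov L_i,\ov L_j)$.

\begin{lem}\label{endo}
We have $\codim(M,N)\leq2$, and no nonzero tangent vector of $S$ at $o$ is
mapped into the tangent space of $\CO_N$.
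\end{lem}

\begin{proof}
All arrows respect the decomposition into $e$ summands, so $[M,M]\geq e$. By
(a) and \eqref{presentation}, an endomorphism $\varphi$ of $N$ induces a
$k[w,y]$-linear endomorphism of $\ov X$. By (b), this commutes with $q$ and
restricts to a $B$-linear endomorphism $\varphi_1$ of $\ov X_1$. Suppose that
$\chi\varphi_1=0$. Then on $\ov L_i$ we have $\chi\varphi=\chi\varphi_1q=0$
and $\lambda\varphi=\chi\varphi_1a_\lambda=0$ for all $\lambda$, by
\eqref{coefficient}. So $\varphi$ vanishes on $\ov L_i$, and by (a) on
$\ov L_j$. Thus \eqref{fibre} gives
$$
[N,N]\leq\dim\Hom_B(\ov X_1,k)\leq e+2.
$$

Let $t:R\to k[\tau]/(\tau^2)$ be a tangent vector whose image is tangent to
$\CO_N$. There is an isomorphism $N\otimes k[\tau]/(\tau^2)\to M_t$ lifting
the identity. As above it induces a $B$-linear map
$\ov X_1\to X_1\otimes_Rk[\tau]/(\tau^2)$. The composite $\chi'$ with $\chi$
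satisfies $\chi'(bv)=t(b)\chi'(v)$, and $\chi'(\ov v_0)$ is a unit. The ideal
of $o$ kills $\ov v_0$, so $t$ vanishes on this ideal.
\end{proof}

The next two lemmas exclude further branches of $\ov{\CO}_M$ at $N$. Put
$\Lambda=k[[\varpi]]$, and let $A$ be the localization of $B\otimes\Lambda$ at
the maximal ideal generated by $\varpi$ and the ideal of $o$. It is a normal
domain of dimension three with $A/\varpi=R$.

\begin{lem}\label{lifting}
Let $Z$ be a finitely generated $A$-module without $\varpi$-torsion such that
$Z[1/\varpi]$ is free of rank $e$ and $Z/\varpi Z=k\oplus R^{e+1}/Rp$ with
$p\neq0$. Then there are a local homomorphism of $\Lambda$-algebras
$t:A\to\Lambda$ and a map $Z\to\Lambda$, linear with respect to $t$, which
lifts the projection onto $k$.
\end{lem}

\begin{proof}
Lifting generators, we obtain an exact sequence
$$
0\to Z_1\to A\oplus A^{e+1}\to Z\to0,\qquad Z_1/\varpi Z_1=\mm\oplus Rp.
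$$
Let $\mathfrak a$ be the image and $Z_2$ the kernel of the first coordinate
$Z_1\to A$. The ideal $\mathfrak a+\varpi A$ is maximal, so $\mathfrak a$ has
height at least two. The divisor class of $Z$ is zero, because $Z[1/\varpi]$
is free and $\varpi$ is prime. Hence the reflexive rank one module $Z_2$ has
class zero, that is, $Z_2\simeq A$.

The sequence $0\to Z_2\to Z_1\to\mathfrak a\to0$ stays exact modulo $\varpi$,
and $Z_2/\varpi Z_2$ maps into $Rp$. So
$\mathfrak a/\varpi\mathfrak a\simeq\mm\oplus R/fR$ for some $f\in R$. This
module is free of rank one on the punctured spectrum of $R$, so $f$ is a unit.
Thus $\mathfrak a/\varpi\mathfrak a\to R$ is injective, and $A/\mathfrak a$ is
flat over $\Lambda$ with special fibre $k$. It follows that
$A/\mathfrak a=\Lambda$. The first coordinate induces the desired map
$Z\to A/\mathfrak a$.
\end{proof}

\begin{lem}\label{arcs}
Let $N'$ be a $\Lambda$-valued point of $\ov{\CO}_M$ with closed point $N$ and
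generic point in $\CO_M$. Then there are a local homomorphism $t:R\to\Lambda$
and an isomorphism $N'\to M_t$ which is the identity modulo $\varpi$.
\end{lem}

\begin{proof}
By the Noether--Deuring theorem, $N'$ is given by $\Lambda$-lattices $L'_i$
and $L'_j$ in $M\otimes k((\varpi))$. Nakayama's lemma gives
$L'_j=\Pi_{j-i}L'_i$. For $l\geq j$ the module $L'_l=\Pi_{l-i}L'_i$ is a
lattice in $V_l\otimes k((\varpi))$. By \eqref{presentation},
$L'_l/\varpi L'_l$ is a quotient of $\ov L_l$, and the two have the same
dimension. So $X'=\bigcup L'_l$ satisfies $X'/\varpi X'=\ov X$.

The maps (b) are $k[w,y]$-linear and send $L'_i$ into $L'_j$. Hence they
preserve $X'$ and induce the original maps on $\ov X$. It follows that
$X'_1=qX'$ is a finitely generated $B\otimes\Lambda$-module with
$$
X'_1/\varpi X'_1=\ov X_1,\qquad X'_1[1/\varpi]=B^e\otimes k((\varpi)).
$$
By \eqref{fibre} and Lemma~\ref{lifting}, there are a local homomorphism
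$t:R\to\Lambda$ and a $\Lambda$-linear lift $\chi':X'_1\to\Lambda$ of $\chi$
with $\chi'(bv)=t(b)\chi'(v)$ for $b\in B$. The functional $\chi'a_\lambda$ on
$L'_i$ reduces to $\lambda\neq0$ modulo $\varpi$. As
$a_\lambda(V_i)\subseteq xB^e$, we conclude that $t(x)\neq0$.

Therefore $M_t$ is also a pair of lattices in $M\otimes k((\varpi))$. We use a
superscript $t$ for base change of functionals along $t$. Let $\varphi$ be the
endomorphism of $M\otimes k((\varpi))$ which multiplies the $h$-th summand by
$t(x)^m\chi'(u_h)$. Then
$$
\chi^t\varphi=\chi'q\qquad\text{and}\qquad\lambda^t\varphi=\chi'a_\lambda.
$$
On $L'_i$ the right hand sides take values in $\Lambda$ and reduce to $\chi$
and $\lambda$. As $\chi^t$ and the $\lambda^t$ form a basis of the dual of
$L_i\otimes_R\Lambda$, the map $\varphi$ sends $L'_i$ into
$L_i\otimes_R\Lambda$ and reduces to the identity of $\ov L_i$. By (a), the
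same is true at the second vertex.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{realization}]
Take $G'\subseteq G$ as in Section~\ref{slices}. The action
$(g,t)\mapsto g\star M_t$ gives homomorphisms of complete local rings
$$
\widehat\SO_{\ov{\CO}_M,N}\to\widehat\SO_{G\times S',(1,o)}
\to\widehat\SO_{G'\times S',(1,o)}.
$$
The last two are domains, since $S$ is normal. By Lemma~\ref{endo}, the map
$G'\times S'\to\ov{\CO}_M$ is injective on the tangent space at $(1,o)$, so
the composite homomorphism is surjective. Its target has dimension
$\dim\CO_N+2$, which is at least $\dim\CO_M$ by the same lemma. Hence
$\codim(M,N)=2$, and the kernel $\mathfrak p$ of the composite is a minimal
prime. The kernel of the first map is a prime contained in $\mathfrak p$, so
it equals $\mathfrak p$.

By Lemma~\ref{arcs}, every arc through $N$ with generic point in $\CO_M$ lifts
to an arc of $G\times S'$ through $(1,o)$, and so kills $\mathfrak p$. The
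ring $\widehat\SO_{\ov{\CO}_M,N}$ is reduced, and these arcs are dense in each
of its branches. Thus $\mathfrak p=0$, and $G'\times S'\to\ov{\CO}_M$ is
\'etale at $(1,o)$.
\end{proof}

\section{Proof of the main results}\label{proofs}

Theorem~\ref{main1} follows from Proposition~\ref{rational}, on taking a small
neighbourhood of $N$ in the slice $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{main2}]
Normality and rationality are invariant under smooth equivalence, so (1)
implies (2) by Theorem~\ref{main1}. Assume (2).
Propositions~\ref{resolution} and~\ref{realization} give (1) for some
generalized Kronecker quiver $Q'$.

Wild quivers are strictly wild (see \cite{Rin}), so there is a fully faithful
exact $k$-linear functor from representations of $Q'$ to those of $Q$. (If $Q$
has an oriented cycle, it has a simple representation with nonzero extensions,
all in one direction, with five other simple representations. This reduces the
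assertion to the five subspace quiver or its opposite.) The functor preserves
codimensions by \eqref{codim}. Being fully faithful and exact, it is
hom-controlled in the sense of \cite{Zsmo}. Such functors preserve
degenerations and their types of singularities, by \cite[Thm.~1.2]{Zsmo} and
the passage between modules and representations in \cite{Bgeo}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main3}]
Write $N=U\oplus V$ with $U,V\neq0$, and choose the complement $C$ of
Section~\ref{slices} compatibly with the resulting four blocks. The group
$k^*$, acting by scalars on $U$, preserves the component $S$ of $\Sigma$
through $N$. So the coordinate ring $B=\bigoplus B_l$ of $S$ is generated in
degrees $-1$, $0$ and $1$.

Suppose that $B=B_0$. Then $S$ consists of block diagonal representations. By
the Krull--Schmidt theorem it lies in $\ov{\CO}_{U'}\times\ov{\CO}_{V'}$ for
some decomposition $M\simeq U'\oplus V'$. So near $N$ it is the product of the
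slices for the pairs $(U',U)$ and $(V',V)$. Both have positive dimension, as
$M$ and $N$ are disjoint. They are thus normal curves, and the type is
$\Reg=\BC_1$.

Now let $B\neq B_0$, and localize $B$ at the maximal ideal of $B_0$ given by
$N$. Then $B$ is normal, because its non-normal locus is $k^*$-invariant and
misses $N$. So $B_0$ is $k$ or a discrete valuation ring. If $B_0=k$, then
$B_1B_{-1}=0$, so $B$ is generated in one degree and $S$ is a normal cone over
a smooth projective curve. This curve is rational by
Proposition~\ref{rational}, and the type is $\BC_r$.

If $B_0$ is a discrete valuation ring, every $k^*$-invariant rational function
is algebraic over $B_0$. By normality it lies in the fraction field of $B_0$.
Hence $B_1$ and $B_{-1}$ are free $B_0$-modules of rank at most one. Therefore
$B=B_0[u]$, or $B=B_0[u,v]/(uv-z)$ with $0\neq z\in B_0$. The type is $\Reg$
or $\BA_r$.
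\end{proof}

We end with a familiar degeneration, which shows that the normalization cannot
be omitted from Theorem~\ref{main1}, nor normality from Corollary~\ref{main3}.

\begin{ex}\label{example}
Let the characteristic be different from $2$. Regard $M=k[a,b]/(a^2,b^2)$ and
$U_\lambda=M/(a+\lambda b)$ as representations of the quiver with one vertex
and two loops. For $\lambda\neq0$, the representation $M$ is an extension of
$U_\lambda$ by $U_{-\lambda}$, and also of $U_{-\lambda}$ by $U_\lambda$. So it
degenerates to $N_\lambda=U_\lambda\oplus U_{-\lambda}$, with codimension
$6-4=2$. The two extensions and the variation of $\lambda$ give three tangent
vectors of $\ov{\CO}_M$ at $N_\lambda$ which are independent modulo the
tangent space of the orbit. The orbits of the $N_\lambda$ sweep out a divisor,
so $\ov{\CO}_M$ is singular along a divisor and is not normal at $N_\lambda$.
\end{ex}

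\end{document}
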